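\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Surgeries on knots of Turaev genus one]{Cyclic, finite and L-space surgeries on knots of Turaev genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all Dehn surgeries yielding L-spaces on knots of Turaev genus at most one, and in particular on almost alternating knots. This extends the classification of cyclic and finite surgeries from Montesinos knots to all such knots.
\end{abstract}
\maketitle

\section{Introduction}

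For a knot $K$ in $S^3$ and a rational number $r$, the \textit{Dehn surgery} of slope $r$ replaces a tubular neighborhood of $K$ by a solid torus whose meridian has slope $r$. The trivial slope $1/0$ is excluded throughout. A surgery is \textit{cyclic} or \textit{finite} if the resulting manifold $Y$ has cyclic or finite fundamental group. It is an \textit{L-space surgery} if $Y$ is a rational homology sphere with $\mathrm{rk}\,\widehat{HF}(Y)=|H_1(Y;\Z)|$. Cyclic and finite surgeries on non-trivial knots are L-space surgeries, by \cite{Gabai} and \cite[Proposition 2.3]{OS1}.

These surgeries have been classified for several families of knots. Delman and Roberts \cite{DR} excluded cyclic and finite surgeries on hyperbolic alternating knots. Ichihara and Jong \cite{IJ}, building on work of Delman and of Mattman \cite{Mattman}, listed those on Montesinos knots. The knots with L-space surgeries were found among alternating knots by Ozsv\'ath and Szab\'o \cite{OS1}, among pretzel knots by Lidman and Moore \cite{LM}, among Montesinos knots by Baker and Moore \cite{BM}, and among closed $3$-braids by Lee and Vafaee \cite{LV}. Lidman, Moore and Zibrowius \cite{LMZ} proved that such knots have no essential Conway sphere. This settles the case of \textit{arborescent} knots, those built from rational tangles by repeated tangle sums.

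The alternating knots and the Montesinos knots lie in a common larger class. Let $D$ be a knot diagram with $c$ crossings, whose all-$A$ and all-$B$ smoothings have $v_A$ and $v_B$ circles. Put $g_T(D)=(c+2-v_A-v_B)/2$. The \textit{Turaev genus} of a knot is the minimum of $g_T(D)$ over its diagrams, and it vanishes exactly for alternating knots. It is at most one for \textit{almost alternating} knots \cite{Adams}, which are obtained by changing one crossing of an arbitrary alternating diagram. Every non-alternating Montesinos knot is almost alternating. See \cite{AK} for these facts.

Our main result is the classification for this whole class. Equivalence of knots allows mirror images, and slopes refer to the chirality with positive L-space surgeries.

\begin{theorem}\label{MainThm}
Let $K$ be a non-trivial knot of Turaev genus at most one. A surgery of slope $r$ on $K$ yields an L-space if and only if, for some odd $q\ge 3$, either $K$ is equivalent to the $(2,q)$-torus knot and $r\ge q-2$, or $K$ is equivalent to the $(-2,3,q)$-pretzel knot and $r\ge q+2$.
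\end{theorem}

It follows that the list of \cite{IJ} remains complete in the larger class.

\begin{corollary}\label{cor}
Among the hyperbolic knots of Turaev genus at most one, and in particular among the hyperbolic almost alternating knots, the only cyclic surgeries are those of slopes $18$ and $19$ on the $(-2,3,7)$-pretzel knot. The only other finite surgeries are that of slope $17$ on the same knot and those of slopes $22$ and $23$ on the $(-2,3,9)$-pretzel knot.
\end{corollary}

The diagram is used only to produce one surface. A \textit{spanning surface} of $K$ is a compact connected surface $F\subset S^3$, possibly non-orientable, with $\partial F=K$. Its boundary slope $s(F)$ is an even integer, and we set
\[
\omega(F)=\tfrac12 s(F)+\chi(F).
\]
The new content of the paper is the following statement, whose proof uses no Floer homology. It reduces Theorem~\ref{MainThm} to the results of \cite{BM} and \cite{LMZ}.

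\begin{theorem}\label{SurfThm}
Let $K$ be a prime fibered knot whose genus and smooth four-ball genus both equal $g\ge1$. Suppose that the action $h_*$ of the monodromy on the first homology of the fiber has positive trace. If $K$ has a spanning surface $F$ with $\omega(F)\ge 2g-1$, then $K$ is arborescent.
\end{theorem}

\begin{remark}
The bound on the Turaev genus in Theorem~\ref{MainThm} cannot be raised. The $(3,7)$-torus knot has Turaev genus two \cite{AK} and has lens space surgeries \cite{Moser}.
\end{remark}

\begin{remark}
Recovering an alternating diagram from two spanning surfaces is an idea of Greene \cite{Greene} and Howie \cite{Howie}, which Kim \cite{Kim} extended to the torus. We apply it to a fiber and a second surface, and describe the latter by its saddles in the manner of Floyd and Hatcher \cite{FH}. The use of $\omega$ was suggested by Ichihara's comparison of degeneracy slopes with the slopes of checkerboard surfaces \cite{Ichihara}. Fiber surfaces produced by Seifert's algorithm from almost alternating diagrams were studied in \cite{GHY}. We make no assumption on the surface given by that algorithm.
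\end{remark}

The proof rests on three propositions. Proposition~\ref{prop1} in Section~\ref{sec2} gives $K$ a positive alternating diagram on a torus. Proposition~\ref{prop2} in Section~\ref{sec3} determines the shape of this diagram. Proposition~\ref{prop3} in Section~\ref{sec4} uses the trace to leave only two configurations. The theorems are deduced in Section~\ref{sec5}.

\section{Fibers and spanning surfaces}\label{sec2}

In Sections \ref{sec2}--\ref{sec4}, $K$ satisfies the hypotheses of Theorem~\ref{SurfThm} and is not a $(2,q)$-torus knot. Let $E$ be its exterior. We identify a spanning surface with its part in $E$. We regard the fibration $E\to\R/\Z$ as a \textit{height}, increasing along the positive normal of the fibers.

The Gordon--Litherland formula \cite{GL} gives $\omega(F)\le 1-\sigma(K)$, where $\sigma$ is the signature, so $\omega$ attains a maximum. Since $\chi(F)\le0$, the maximizing surfaces have positive slope. A spanning surface $W$ is \textit{optimal} if it maximizes $\omega$ and has the least slope among such surfaces. We write
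\[
s(W)=2n,\qquad \chi(W)=-m .
\]
We always place $\partial W$ so that the height increases along it in the direction of $K$. Then $\partial W$ meets each fiber in $2n$ points. We say that $W$ is in \textit{good position} if all critical points of the height on $W$ are non-degenerate saddles, at distinct heights. There are then $m$ saddles.

\begin{proposition}\label{prop1}
There is an optimal surface in good position. If $W$ is any such surface and $S$ is a fiber containing no saddle, then the following hold.
\begin{enumerate}
\item $S\cap W$ consists of $n$ arcs, and $n=2g-1+m$.
\item $S$ and $W$ are the checkerboard surfaces of an alternating diagram of $K$ on a torus $T\subset S^3$. Its crossings correspond to the $n$ arcs and are all positive.
\item If the boundary of a disk in $T$ avoids the crossings and meets the diagram transversely in two points, then the disk contains no crossing.
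\end{enumerate}
\end{proposition}

\begin{proof}
We first study one fiber at a time.

\begin{claim}\label{clm:circles}
Let $W$ be optimal and transverse to a fiber $S$. Then $\omega(W)=2g-1$, and every circle of $S\cap W$ bounds a disk in $S$. If there is no circle, then {\rm(1)} and {\rm(2)} hold.
\end{claim}

\begin{proof}
Suppose first that every circle of $S\cap W$ is essential in $S$. Such a circle is not null-homotopic in $E$, so it lies in no disk of $S$ or of $W$.

The points of $\partial S\cap\partial W$ all have the same sign. Hence, near each of the $n$ arcs of $S\cap W$, the two surfaces look like the checkerboard surfaces near a crossing \cite[Section 2]{Howie}. Take regular neighborhoods, in $S$ and in $W$, of the union of $K$ and these arcs, and call the complementary components \textit{faces}. When each arc is shrunk to a point, the two neighborhoods form a connected surface $R\subset S^3$ with $\chi(R)=-n$. Let $\widehat R$ be the union of $R$ and the disk faces. Summing over the other faces $P$, we have
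\[
\chi(\widehat R)+\sum\chi(P)=\chi(S)+\chi(W)+n=\omega(W)-(2g-1)\ge0 .
\]
If there were a circle of intersection, both $S$ and $W$ would have non-disk faces, and $\widehat R$ would have at least two boundary circles. The inequality would force $\widehat R$ to be an annulus, and each non-disk face to have Euler characteristic zero and one boundary circle. This is impossible, because $S$ contains no M\"obius band.

So there is no circle, and $R$ together with all faces is a closed embedded surface $T$ with $\chi(T)=\omega(W)-(2g-1)$. As in \cite[Section 3]{Howie}, $K$ has an alternating diagram on $T$ with checkerboard surfaces $S$ and $W$. Since $S$ is orientable, $s(W)$ is twice the writhe, so all $n$ crossings are positive. If $T$ were a sphere, $K$ would be a fibered special alternating knot. Such a knot is a connected sum of $(2,q)$-torus knots \cite{Murasugi}, which we have excluded. Thus $T$ is a torus and $\omega(W)=2g-1$.

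In general, surger $W$ along an innermost disk of $S$ bounded by a circle of intersection. This raises the Euler characteristic by two. By maximality it splits off a sphere, which we discard. The sphere contains no essential circle of $S$. Repeating, we reach an optimal surface whose circles of intersection are exactly the original essential ones, and the first case applies.
\end{proof}

\begin{claim}\label{clm:good}
There is an optimal surface in good position, and no such surface meets a regular fiber in a circle.
\end{claim}

\begin{proof}
Let $W$ be optimal, with the height a Morse function having distinct critical values. By Claim~\ref{clm:circles}, all level circles are inessential. Call a saddle \textit{trivial} if it involves a level circle just above or just below it. Passing a center or a trivial saddle changes the system of level arcs only by an isotopy. Forget the circles and replace the trivial saddles by these isotopies. The result is a surface $W'$ with only saddles and with $\partial W'=\partial W$. It is connected, since all its level curves reach the boundary.

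The families of level circles of $W$ are the edges of a graph whose vertices have valence at most three. Its univalent vertices are the centers and the saddles at which a circle joins an arc. Suppose that a component has $x$ centers, $y$ saddles of the latter kind, and $z$ trivalent vertices. Then $x+y\le z+2$, and $y\ge1$ because $W$ is connected. So $x\le y+z$, which gives $\chi(W')\ge\chi(W)$. Hence $W'$ is optimal and equality holds. If $W$ has no centers, it therefore has no trivial saddles and no level circles.
\end{proof}

It remains to prove (3). A disk violating (3) thickens to a ball whose boundary gives decompositions
\[
K=K_1\,\#\,K_2,\qquad S=S_1\,\natural\, S_2,\qquad W=W_1\,\natural\, W_2 .
\]
Here $S_1$ and $W_1$ are the checkerboard surfaces of a planar diagram of $K_1$ with $n_1\ge1$ positive crossings. Thus $s(W_1)=2n_1$ and $\omega(W_1)=2-\chi(S_1)$. Slopes add, so $\omega(W)=\omega(W_1)+\omega(W_2)-1$.

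Since $K$ is prime, one $K_i$ is trivial, and the corresponding $S_i$ is a disk because $S$ has minimal genus. If $K_1$ is trivial, then $W_2$ spans $K$, has the same $\omega$ as $W$, and has smaller slope. If $K_2$ is trivial, then $W_1$ spans $K$ and $\omega(W_1)=2g+1$. Both cases contradict optimality.
\end{proof}

\section{Arrangement of the saddles}\label{sec3}

Let $W$ be optimal and in good position. We need some terminology to state the proposition of this section.

Let $\widetilde W$ be the preimage of $W$ in the infinite cyclic cover $S\times\R$ of $E$, and let $\rho$ be the deck transformation raising the height by one. The surface $W$ is dual to the non-zero class in $H^1(E;\Z/2)$. So the complement of $\widetilde W$ has a coloring by $+$ and $-$ which changes across $\widetilde W$ and is reversed by $\rho$.

As the height passes a saddle, the level arcs undergo surgery along an arc lying in a region of one color. This color is split and the other is merged. We give the saddle the merged color. Since no circle is created, two distinct level arcs, the \textit{inputs}, are replaced by two \textit{outputs}.

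A \textit{block} is a maximal set of saddles of $\widetilde W$ which have one color and are consecutive in height. If $m\ge1$, number the blocks $B_i$ $(i\in\Z)$ upward and put $m_i=|B_i|$. Then $\rho(B_i)=B_{i+p}$ for an \emph{odd} number $p$. In $W$ we read the indices modulo $p$, so that $m=m_1+\dots+m_p$.

Give an endpoint of a level arc the color lying just ahead of it along the oriented boundary of the fiber. The two endpoints of a level arc have different colors. Hence the level curve through a saddle is a cross whose four ends alternate in color. Of its two arcs, the one whose ends have the color of the saddle is the \textit{bridge}, and the other is the \textit{cut}. These notions descend to $W$.

On each side of a bridge there is one input and one output. So the bridges cut $W$ into closed bands, each swept out by a level arc as the height increases. We call these bands \textit{chains} and orient them by the height. The saddles divide the chains into \textit{segments}. A segment has \textit{length} $j-i$ if a lift of it runs from a saddle of $B_i$ to a saddle of $B_j$.

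\begin{proposition}\label{prop2}
We have $m\ge1$. If $p=1$, then $K$ is arborescent. If $p\ge3$, then $W$ cuts every regular fiber into disks, and there are exactly two chains, each passing once through every saddle. They can be named first and second so that the following hold.
\begin{enumerate}
\item The saddles of each block are consecutive on both chains, and the two chains traverse them in opposite orders. The first chain passes from $B_i$ to $B_{i+1}$ along a segment $e_i$. The second passes from $B_{i+1}$ to $B_{i-1}$ along a segment $f_i$.
\item Every segment other than the $e_i$ and $f_i$ has length at least $p$.
\item If $m_i=1$, then $e_{i-1}$ and $e_i$ do not both have length one.
\end{enumerate}
When $p=3$, either chain may be named first.
\end{proposition}

\begin{proof}
Fix a regular height $t$, with fiber $S$ and torus $T$ as in Proposition~\ref{prop1}. From now on, a \textit{face} means a face of $S$. A face takes the color of its lift at height $t$. A saddle takes the color and the height of its lift in $S\times(t,t+1)$.

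The two colored parts of $S\times[t,t+1]$ give the two sides $V_+$ and $V_-$ of $T$. The side $V_+$ has the positive faces at its bottom and the negative faces at its top, and the reverse holds for $V_-$.

An edge of the diagram corresponds to an arc of $\partial W$ rising from $t$ to $t+1$. The endpoints of level arcs on it have the color of the face adjacent to the edge. Thus, in $T$, the bridge of a saddle joins faces of the color of the saddle, and its cut joins faces of the other color. Let $\Gamma_\pm\subset T$ be the union of the faces and bridges of color $\pm$, with the faces slightly shrunk away from the crossings. Then $\Gamma_+$ and $\Gamma_-$ are disjoint.

Every statement below has a counterpart with the colors exchanged.

\begin{claim}\label{clm:spine}
The inclusions of $\Gamma_+$ in $V_+$ and in $V_-$ are homotopy equivalences. If $c$ is the cut of a negative saddle $C$, then there are paths $\alpha,\beta$ in $\Gamma_+$ such that
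\begin{itemize}
\item $\alpha$ uses only bridges lower than $C$, and $c\alpha$ is a null-homotopic loop in $V_+$;
\item $\beta$ uses only bridges higher than $C$, and $c\beta$ is a null-homotopic loop in $V_-$.
\end{itemize}
\end{claim}

\begin{proof}
From a positive endpoint on $\partial W$, the meridian of $K$ descends through $V_+$ to a positive face, and ascends through $V_-$ to the same point of that face. These meridional arcs shrink to points in $T$. We use them to attach the ends of bridges and cuts to the faces.

Sweep out $V_+$ from the bottom. A positive saddle attaches a $1$-handle whose core is its bridge, and a negative saddle does not change the homotopy type. So the part of $V_+$ below any regular height deformation retracts to the union of the positive faces and the positive bridges below that height. Taking the height $t+1$ gives the first equivalence. Taking a height just above $C$ gives $\alpha$. Sweeping out $V_-$ from the top gives the second equivalence and $\beta$.
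\end{proof}

Each $V_\pm$ is connected and has Euler characteristic zero. So $\Gamma_\pm$ and $V_\pm$ are homotopy circles, and $V_\pm$ are solid tori. The essential simple closed curves in $\Gamma_+$ and $\Gamma_-$ are parallel in $T$. We denote their isotopy class by $\ell$. It is a longitude of both solid tori. Hence $\ell$ is unknotted, and its linking number $\theta$ with a parallel copy in $T$ is $\pm1$.

\begin{claim}\label{clm:necklace}
Each $\Gamma_\pm$ is either a single annular face or a cycle of disk faces joined by bridges.
\end{claim}

\begin{proof}
It is enough to show that no bridge separates. Suppose that the bridge of $C$ separates $\Gamma_-$. The loops $c\alpha$ and $c\beta$ then miss an essential curve of $\Gamma_-$, so their classes in $H_1(T)$ are multiples of $\ell$. By Claim~\ref{clm:spine}, both classes vanish. Hence $\alpha$ and $\beta$ are homotopic in $\Gamma_+$. They have no bridge in common, so their reduced form uses no bridge, and we may take $\alpha$ inside one face $P$.

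We may also take $\alpha$ embedded. This is clear if $P$ is a disk. If $P$ is an annulus, both ends of $c$ lie on one boundary circle, since $c\alpha$ is null-homologous. The two boundary-parallel arcs between them close $c$ to simple curves whose classes lie in $\{0,\pm\ell\}$ and differ by $\pm\ell$. One of these classes is zero.

Now $c\alpha$ meets the diagram twice and bounds a disk in $T$. It crosses $\Gamma_-$ once, so the disk contains a negative face and the crossings on its boundary. This contradicts Proposition~\ref{prop1}(3).
\end{proof}

The complement of $\Gamma_+\cup\Gamma_-$ in $T$ consists of two annuli. Hence there are exactly two chains, and the two sides of each bridge belong to different chains. As $W$ is connected, $m\ge1$. In the diagram, a chain appears as a row of crossings parallel to $\ell$, with one crossing each time its height passes $t$ modulo one.

Orient $T$ to agree with $S$ on the positive faces, and view it from $V_+$. The height increases along $K$, and $K$ is oriented as the boundary of the positive faces. So each chain has $\Gamma_+$ on its left. The two chains therefore run in opposite directions along $\ell$, and they meet the saddles of a given color in opposite cyclic orders.

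\begin{claim}\label{clm:p1}
If $p=1$, then $K$ is arborescent.
\end{claim}

\begin{proof}
Choose $t$ between two blocks. All saddles then have one color, say positive, and $\Gamma_-$ is an annular face. The diagram lies in the complement of the core of this face, which is an unknotted annulus with one full twist.

The cuts, extended across this annulus, divide it into $m$ rectangles, and each extended cut meets the diagram twice. In a rectangle the diagram consists of two rows of crossings, one on each side of a positive face. This is a sum of two rational tangles. The knot $K$ is the cyclic sum of these $m$ tangles and a full twist on two strands.
\end{proof}

Assume from now on that $p\ge3$. Then saddles of both colors occur for every $t$, so all faces are disks by Claim~\ref{clm:necklace}.

\begin{claim}\label{clm:rule}
Suppose $\theta=-1$. Starting from a saddle $C$ along either chain, and considering only saddles of the other color, we meet first all those higher than $C$ and then all those lower than $C$. The two chains meet the higher ones in opposite orders, and likewise the lower ones. If $\theta=1$, the same holds with higher and lower exchanged.
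\end{claim}

\begin{proof}
Exchanging the colors does not change $\theta$, so we may assume that $C$ is negative. The loops $\mu_+=c\alpha$ and $\mu_-=c\beta$ cross the essential curve of $\Gamma_-$ once. So they represent meridians of $V_+$ and $V_-$. Their intersection number is $\pm1$, whence $\mu_-=\mu_++\eta\ell$ with $\eta=\pm1$.

Take $\alpha$ and $\beta$ reduced. They share no bridge, and together they go once around $\Gamma_+$. Hence they run in opposite directions, with $\alpha$ crossing exactly the lower bridges and $\beta$ exactly the higher ones. One of them may cross no bridge.

Draw $\Gamma_+$ horizontally, with $\ell$ pointing to the right. The chain drawn under $\Gamma_+$ runs to the right. Orient $c$ so that $\alpha$ and $\beta$ start on the side of this chain. Then $\ell\cdot\mu_+=1$. Let a prime denote the push-off into $V_+$. The meridian disks give
\[
\lk(\,\cdot\,,\mu_+')=0,\qquad \lk(\mu_-,\,\cdot\,')=0,\qquad \lk(\mu_+,\mu_-')=-\mu_+\cdot\mu_- .
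\]
Therefore $\theta=\lk(\ell,\ell')=\mu_+\cdot\mu_-=-\eta$.

If $\theta=-1$, then $\beta$ runs to the right. So, on leaving $C$, one chain runs alongside $\beta$ and then $\alpha^{-1}$, and the other alongside $\beta^{-1}$ and then $\alpha$. If $\theta=1$, the roles of $\alpha$ and $\beta$ are exchanged.
\end{proof}

\begin{claim}\label{clm:order}
Statement {\rm(1)} holds.
\end{claim}

\begin{proof}
Choose $t$ just below $B_1$, and write $p=2k+1$. Name the colors so that $X_j=B_{2j-1}$ $(1\le j\le k+1)$ is positive and $Y_j=B_{2j}$ $(1\le j\le k)$ is negative. Put $I_j=X_1\cup\dots\cup X_j$.

Suppose $\theta=-1$, and apply Claim~\ref{clm:rule} to the members of $Y_j$. On each chain, $I_j$ is an interval in the cyclic order of the positive saddles, and $Y_j$ lies between the last member of $I_j$ and the next positive saddle.

We show that on one of the chains $I_1,\dots,I_k$ have the same last member. For $k=1$ this holds on both. If $k\ge2$, then on one chain some $C\in X_k$ precedes $I_{k-1}$ within $I_k$. The first negative saddle after $C$ lies in the gap following the last member of $I_1$. By Claim~\ref{clm:rule} it is higher than $C$, so it belongs to $Y_k$. Hence $I_k$ ends where $I_1$ does, as required.

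Name this chain second. It passes $X_{k+1},X_k,\dots,X_1$ and then all the negative saddles. The other chain has the reverse cyclic order on positive saddles, so it passes $X_1,Y_1,X_2,\dots,Y_k,X_{k+1}$. Claim~\ref{clm:rule}, applied to a member of $X_1$, shows that the second chain meets the negative saddles in exactly the reverse order. This is (1).

Suppose $\theta=1$. The same argument with heights reversed shows that one chain passes
\[
B_1,B_3,\dots,B_p,\ B_2,B_4,\dots,B_{p-1}.
\]
Since the height increases along a chain, this chain has a crossing between $B_p$ and $B_2$, and another between $B_{p-1}$ and $B_1$. Let $\gamma\subset S$ follow the chain, inside a negative face alongside the positive saddles and inside a positive face alongside the negative saddles, changing faces at these two crossings.

The curve $\gamma$ is parallel to $\ell$, so it is unknotted. It meets an arc of $S\cap W$ once, so it does not separate $S$. Each of the two positive crossings changes its framing by $-1/2$, so its framing in $S$ is $\theta-1=0$. Surgery on $S$ along a disk bounded by $\gamma$ in the four-ball gives a surface of genus $g-1$. This contradicts the hypothesis on the four-ball genus.
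\end{proof}

\begin{claim}\label{clm:lens}
Let $P$ be a face between the bridges of distinct saddles $C$ and $C'$. If the part of one chain alongside $P$ is a single segment, then the part of the other chain alongside $P$ contains a crossing.
\end{claim}

\begin{proof}
The single segment lies between $P$ and one face $P'$ of the other color. Go from $C$ along half of its cut into $P'$, follow the segment inside $P'$, and go along half of the cut of $C'$ to $C'$. If the other side of $P$ has no crossing, we can return to $C$ along that side within $W$, without meeting the diagram. The resulting curve meets the diagram twice and bounds a disk containing $P$ and its crossings. This contradicts Proposition~\ref{prop1}(3).
\end{proof}

For (2), choose $t$ between blocks. Two neighboring saddles of a block are joined by a single segment on each chain. By Claim~\ref{clm:lens}, both segments contain a crossing. Their lengths are therefore positive multiples of $p$.

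For (3), choose $t$ just below $B_{i-1}$, and take the face between $B_{i-1}$ and $B_{i+1}$ which borders the segment $f_i$. If $m_i=1$, its other side borders $e_{i-1}\cup e_i$. If both of these had length one, that side would contain no crossing, contrary to Claim~\ref{clm:lens}.
\end{proof}

\section{Calculation of the trace}\label{sec4}

We now use the hypothesis $\tr h_*\ge1$, which has played no role so far.

\begin{proposition}\label{prop3}
Among the optimal surfaces in good position, choose $W$ with $p$ least. If $p\ge3$, then $p=3$, and the blocks and chains can be named so that $(m_1,m_2,m_3)=(1,2,1)$ and both $e_1$ and $e_2$ have length one.
\end{proposition}

\begin{proof}
The lengths of $e_i$ and $f_i$ are congruent to $1$ and $p-2$ modulo $p$, respectively. Put $\eps_i=1$ if $e_i$ has length $1$, and $\delta_i=1$ if $f_i$ has length $p-2$. Otherwise put these numbers equal to $0$. Define
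\[
Q=\sum_{\mathcal M}\ \prod_{\{i,i+1\}\in\mathcal M}(1-\eps_i)\prod_{j\notin\bigcup\mathcal M}m_j ,
\]
where $\mathcal M$ runs over all sets, possibly empty, of disjoint pairs $\{i,i+1\}\subset\Z/p$. Set
\begin{equation}\label{eq:N}
N=Q-m-\sum_{j\in\Z/p}\delta_j\,(m_j-\eps_{j-1}-\eps_j).
\end{equation}
We will show that $N=1-\tr h_*$, and then that $N>0$ except in the stated case.

Let $H=H_1(S\times\R,\partial S\times\R;\Q)$. It has dimension $2g$, and it is spanned by the arcs of any regular level because the faces are disks. Orient the level arcs of the first chain as the boundary of the positive regions, and those of the second chain as the boundary of the negative regions. Since $\rho$ exchanges the colors, $\varphi=-\rho_*$ sends the class of a level arc to the class of its translate. The characteristic polynomial of $\rho_*$ is the Alexander polynomial $\Delta_K$. So $\tr\varphi=-\tr h_*$. Also $1$ is not an eigenvalue of $\varphi$, since $\Delta_K(-1)\ne0$.

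For a saddle $C$ of $\widetilde W$, let $a_C,a'_C\in H$ be its input and output on the first chain, and $b_C,b'_C$ those on the second. Surgery preserves the homology class of the boundary of the positive regions, so $a_C-b_C=a'_C-b'_C$. Put
\[
d_C=a_C+b'_C=a'_C+b_C,\qquad u_C=a'_C-a_C=b'_C-b_C .
\]

\begin{claim}\label{clm:rec}
The class $d_C$ has a constant value $d_i$ on $B_i$, and
\begin{equation}\label{eq:system}
\begin{gathered}
a'_C=d_i-b_C,\qquad b'_C=d_i-a_C\qquad(C\in B_i),\\
d_{i+1}=d_{i-1}+m_id_i-\sum_{C\in B_i}(a_C+b_C).
\end{gathered}
\end{equation}
\end{claim}

\begin{proof}
Choose $t$ just below $B_{i-1}$, and lift the saddles to $S\times(t,t+1)$. Consider a segment of the first chain from $C$ to $C'$ containing $k\ge0$ crossings. The corresponding arcs at height $t$ have classes $\varphi^{-1}a'_C,\dots,\varphi^{-k}a'_C$, and $\varphi^{-k}a'_C=a_{C'}$. So $\varphi-1$ sends their sum to $a'_C-a_{C'}$. The same holds on the second chain.

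Now let $P$ be a face, with the first chain running alongside it from $C$ to $C'$ and the second from $C'$ to $C$. The arcs of $\partial P$ on the first chain have the same sum in $H$ as those on the second. Applying $\varphi-1$ gives
\[
a'_C-a_{C'}+\Sigma_1=b'_{C'}-b_C+\Sigma_2 ,
\]
where $\Sigma_1$ and $\Sigma_2$ are the sums of $u$ over the intermediate saddles on these parts of the two chains. That is, $d_{C'}=d_C+\Sigma_1-\Sigma_2$.

For neighbors in a block, both sums are empty. For the face between $B_{i-1}$ and $B_{i+1}$, the first is the sum over $B_i$ and the second is empty. Since $u_C=d_C-a_C-b_C$, the claim follows.
\end{proof}

\begin{claim}\label{clm:trace}
We have $N=1-\tr h_*$.
\end{claim}

\begin{proof}
Let $U$ be the space of rational solutions of \eqref{eq:system}, with one unknown for each segment of $\widetilde W$ and one unknown $d_i$ for each $i\in\Z$. By Proposition~\ref{prop2}(2), no segment has length zero. So the equations can be solved block by block, both upward and downward. A solution is thus freely determined by $d_0$, $d_1$ and its values on the $n$ segments meeting a level between $B_0$ and $B_1$. Hence $\dim U=n+2=2g+m+1$.

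Translation by $\rho$ defines an automorphism $\Phi$ of $U$. By Claim~\ref{clm:rec}, the dual space $H^*$ embeds in $U$, and $\Phi$ acts on it as the transpose of $\varphi$.

We construct $m+1$ independent solutions fixed by $\Phi$. Choose a constant $\lambda$ and arbitrary values on the $m$ segments of the first chain. Let $w_i$ be the value on $e_i$. Since $p$ is odd, there is a unique $p$-periodic sequence with $d_i+d_{i+1}=w_i+\lambda$. Define the values on the second chain by $b_C=d_i-a'_C$ for $C\in B_i$.

If $C$ is not the first saddle of $B_i$ on the first chain, then $b'_C=d_i-a_C$ holds because the chains traverse $B_i$ in opposite orders. If $C$ is the first, then
\[
b'_C=d_{i-2}-w_{i-2}=\lambda-d_{i-1}=d_i-w_{i-1}=d_i-a_C .
\]
Finally, $\sum_{C\in B_i}u_C=w_i-w_{i-1}=d_{i+1}-d_{i-1}$. So these are solutions. They form a complement of $H^*$ in $U$, because $\Phi$ has no eigenvalue $1$ on $H^*$. Therefore
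\begin{equation}\label{eq:tr}
\tr\Phi=m+1-\tr h_* .
\end{equation}

We now compute $\tr\Phi$ directly. Form a graph whose vertices are the $d_i$ $(i\in\Z/p)$ and the segments of $W$. Draw an arrow $x\to y$ whenever $x$ appears on the right of the equation for $y$ in \eqref{eq:system}, and weight it by the coefficient. Measure duration in blocks. Thus passing through a segment takes its length, the arrow $d_{i-1}\to d_{i+1}$ takes two, the other arrows into $d_{i+1}$ take one, and arrows into segments take zero. The matrix of $\Phi$ advances a solution by $p$ blocks. So $\tr\Phi$ is the sum, over the cycles of duration $p$, of the products of the weights.

There is no arrow from a segment to itself, so such a cycle contains no segment of length $p$ or more. By Proposition~\ref{prop2}(2), only the $e_i$ with $\eps_i=1$ and the $f_i$ with $\delta_i=1$ can occur. The relevant arrows are
\begin{gather*}
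d_i\xrightarrow{\,m_i\,}d_{i+1},\qquad d_i\xrightarrow{\,1\,}d_{i+2},\qquad
d_i\xrightarrow{\,1\,}e_i,\qquad d_{i+1}\xrightarrow{\,1\,}f_i,\\
e_i\xrightarrow{-1}d_{i+2},\qquad f_i\xrightarrow{-1}d_i,\qquad
e_i\xrightarrow{-1}f_i,\qquad f_i\xrightarrow{-1}e_{i-1}.
\end{gather*}
A cycle containing no $f_j$ consists of steps from $d_i$ to $d_{i+1}$, of weight $m_i$, and steps from $d_i$ to $d_{i+2}$, of total weight $1-\eps_i$. These cycles contribute $Q$.

A cycle passing twice through segments $f_j$ has duration at least $2(p-1)>p$. The cycles passing once through $f_j$ are
\[
f_j\to d_j\to d_{j+1}\to f_j,\qquad f_j\to d_j\to e_j\to f_j,\qquad f_j\to e_{j-1}\to d_{j+1}\to f_j .
\]
They contribute $\delta_j(-m_j+\eps_j+\eps_{j-1})$. Hence $\tr\Phi=N+m$, and \eqref{eq:tr} gives the claim.
\end{proof}

The minimality of $p$ enters through the next claim.

\begin{claim}\label{clm:min}
{\rm(a)} If $m_i=m_{i+1}=1$, no segment of length one runs from $B_i$ to $B_{i+1}$.

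{\rm(b)} If $\{m_i,m_{i+1}\}=\{1,2\}$, there is at most one such segment.
\end{claim}

\begin{proof}
Consider two saddles which are consecutive in height, and a level between them. Going down from this level is surgery along an arc $\kappa$, and going up is surgery along an arc $\kappa'$. If $\kappa$ and $\kappa'$ are disjoint, an isotopy of $W$ interchanges the heights of the saddles. It preserves their colors and gives another good position.

If the saddles lie in one block, then $\kappa$ and $\kappa'$ lie in regions of different colors. They end on different level arcs, by Proposition~\ref{prop2}(2). So the heights within a block can be permuted without changing the segments.

Suppose that the saddles have different colors and that an output of the lower is an input of the upper. Then $\kappa$ and $\kappa'$ are chords of one disk face, and each has one end on this common level arc. Sliding one of these ends along the level arc makes the chords disjoint. So these saddles can be interchanged too.

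If (a) fails, interchange the two saddles. They join the neighboring blocks, and $p$ drops by two.

If (b) fails, then $p=3$ and there is one such segment on each chain. By Proposition~\ref{prop2}(1), they join the single saddle $C$ to the two different saddles of the other block. Interchange $C$ with the nearer of these. The new position still has $p\ge3$, so its faces are disks, and $C$ still shares a level arc with the remaining saddle. Interchange these two as well. Again $p$ drops by two, contrary to the choice of $W$.
\end{proof}

\begin{claim}\label{clm:p5}
If $p\ge5$, then $N>0$.
\end{claim}

\begin{proof}
Put $\nu=\sum\eps_i$. By Proposition~\ref{prop2}(3), each $m_j-\eps_{j-1}-\eps_j$ is non-negative. So \eqref{eq:N} gives $N\ge Q-2(m-\nu)$, and it suffices to prove $Q>2(m-\nu)$.

We use the continuants, defined by $\langle\ \rangle=1$, $\langle x_1\rangle=x_1$ and
\[
\langle x_1,\dots,x_l\rangle=x_l\langle x_1,\dots,x_{l-1}\rangle+\langle x_1,\dots,x_{l-2}\rangle .
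\]
For positive integers, induction gives $\langle x_1,\dots,x_l\rangle\ge\sum x_j$. This inequality is strict if $l\ge4$, if $l=3$ and $x_1x_3>1$, or if $l=2$ and $x_1,x_2>1$.

If $\nu=0$ and all $m_j=1$, then $Q$ is the $p$-th Lucas number, which exceeds $2p$. Raising an $m_j$ by one raises $Q$ by the continuant of the other $p-1$ entries, which is at least two. This settles the case $\nu=0$.

If $\nu\ge1$, cut the cyclic sequence $(m_j)$ between $m_i$ and $m_{i+1}$ whenever $\eps_i=1$. Then $Q$ is the product of the continuants of the resulting $\nu$ strings. Their sums $M_1,\dots,M_\nu$ are at least two, by Proposition~\ref{prop2}(3). The two entries next to a cutting point are not both $1$, by Claim~\ref{clm:min}(a).

Let $\nu=1$. The smallest possible string is $(2,1,\dots,1)$ or its reverse. Its continuant is the $(p+2)$-nd Fibonacci number, which exceeds $2p=2(m-1)$. Again, raising an entry by one raises $Q$ by at least two.

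Let $\nu\ge2$. Then
\[
Q\ge\prod M_j\ge2\sum(M_j-1)=2(m-\nu),
\]
and the second inequality is strict if $\nu\ge3$. If $\nu=2$, either one string has at least four entries, or the strings have three and two entries. In the latter case, if both ends of the longer string are $1$, then both entries of the shorter exceed $1$. So the first inequality is strict.
\end{proof}

\begin{claim}\label{clm:p3}
If $p=3$, then $N>0$ except in the case stated in Proposition~\ref{prop3}.
\end{claim}

\begin{proof}
Put $x_j=\eps_{j+1}$, $y_j=\delta_j$ and $z_j=x_j+y_j$. Thus $z_j$ counts the segments of length one between the two blocks other than $B_j$. Equation \eqref{eq:N} becomes
\[
N=m_1m_2m_3-\sum_j m_jz_j+\sum_{i\ne j}x_iy_j .
\]
This expression is symmetric in the indices, and so are the restrictions of Claim~\ref{clm:min} and Proposition~\ref{prop2}(3). The latter applies to both chains.

Suppose that all $m_j\ge2$. Then $N$ increases with each $m_j$. With $x=\sum x_j$ and $y=\sum y_j$ in $\{0,1,2,3\}$, its value at $(2,2,2)$ is at least
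\[
4+(x-2)(y-2)-\min(x,y)\ge2 .
\]

Suppose that $m_1=1$ and $m_2,m_3\ge2$. Then $x_2x_3=y_2y_3=0$, so $z_2+z_3\le2$ and
\begin{align*}
N&=(m_2-z_3)(m_3-z_2)-x_1(1-y_2-y_3)-y_1(1-x_2-x_3)\\
&\ge(m_2-z_3)(m_3-z_2)-(2-z_2-z_3).
\end{align*}
Both factors of the product are positive, by Claim~\ref{clm:min}(b). For $z_2+z_3=0,1,2$, the product is at least $4,2,1$, respectively. So $N>0$.

Suppose that $m_1=m_2=1$. Claim~\ref{clm:min}(a) gives $z_3=0$, and hence
\[
N=m_3-\max(x_1,y_2)-\max(x_2,y_1).
\]
If $m_3=1$, then all $z_j$ vanish and $N=1$. So $N\le0$ forces $m_3=2$ and both maxima equal to one. Claim~\ref{clm:min}(b) gives $x_1y_1=x_2y_2=0$. Therefore $x_1=x_2=1$ or $y_1=y_2=1$. On one chain, the segments entering and leaving the block of size two then both have length one. This is the stated case.
\end{proof}

Since $N=1-\tr h_*\le0$, Claims~\ref{clm:p5} and \ref{clm:p3} prove Proposition~\ref{prop3}.
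\end{proof}

\section{Proofs of the theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{SurfThm}]
The $(2,q)$-torus knots are arborescent. So, by Propositions~\ref{prop1}, \ref{prop2} and \ref{prop3}, only the exceptional case of Proposition~\ref{prop3} remains.

Choose $t$ just below $B_1$. Write $B_1=\{C_1\}$, $B_2=\{C_2,C_3\}$ and $B_3=\{C_4\}$, with $C_1$ and $C_4$ positive. The chains have cyclic orders $C_1C_2C_3C_4$ and $C_1C_3C_2C_4$. The saddles and the cores of the segments form a graph in $T$ whose complementary regions correspond to the four faces. The diagram is obtained by thickening this graph and putting a row of crossings on each edge.

The edges $e_1=C_1C_2$ and $e_2=C_3C_4$ carry no crossing. Contract them to vertices $v$ and $w$. The remaining six edges all join $v$ to $w$. The edge $C_2C_3$ of the first chain cobounds a bigon with each of the edges $C_4C_1$ and $C_3C_2$ of the second. Merge these three parallel edges into one. We obtain a graph $G$ with two vertices, four edges, and two quadrilateral regions $P_+$ and $P_-$, which alternate around each vertex.

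Each quadrilateral has one diagonal through $v$ and one through $w$, and these four diagonals are simple closed curves. Since $C_1$ is the lowest saddle, Claim~\ref{clm:spine} shows that its cut closes up inside $P_-$ to a meridian of $V_-$. This meridian is the diagonal of $P_-$ through $v$. Since $C_4$ is the highest saddle, the diagonal of $P_-$ through $w$ is likewise a meridian of $V_+$. Each diagonal of $P_+$ is disjoint from one of these two meridians and crosses the other once, so it is a meridian too.

We therefore have two parallel meridians of each solid torus. They cut $T$ into four squares, each containing one edge of $G$, and each side of a square meets the diagram once. Identify $S^3$ with the unit sphere in $\mathbb C^2$ so that $T=\{|\zeta_1|=|\zeta_2|\}$ and the four meridians lie on the two spheres $\{\zeta_1\in\R\}$ and $\{\zeta_2\in\R\}$. These spheres cut $S^3$ into four balls, each containing one square as an equatorial disk. Adjacent balls meet in a disk which $K$ punctures twice.

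Three of the balls meet $K$ in a rational tangle given by one row of crossings. The fourth meets $K$ in a sum of three such tangles. So $K$ is a cyclic sum of four arborescent tangles, and it is arborescent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose that $K$ has an L-space surgery. After mirroring we may assume that the slope is positive. Let $g$ be the genus of $K$. We use the following known properties.
\begin{itemize}
\item The L-space slopes are exactly the $r\ge2g-1$ \cite{OS2}.
\item $K$ is fibered \cite{Ni} and prime \cite{Krcatovich}.
\item The invariant $\tau(K)$ and the four-ball genus both equal $g$ \cite{OS1}.
\item $\Delta_K(x)=x^{2g}-x^{2g-1}+\cdots$ \cite{OS1,HW}, that is, $\tr h_*=1$.
\end{itemize}

Let $D$ be a diagram of $K$ with $g_T(D)\le1$, having $c$ crossings of which $c_+$ are positive. Dasbach and Lowrance proved that every knot diagram satisfies $2\tau(K)\le1+c_+-v_A$ \cite[proof of Theorem 1.1]{DL}. Here the $A$-smoothing of a positive crossing is the oriented one.

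Let $F$ be the surface made of disks bounded by the all-$B$ circles and one half-twisted band at each crossing. Then $\chi(F)=v_B-c$. The all-$B$ smoothing differs from the oriented smoothing exactly at the positive crossings, so $s(F)=2c_+$. Hence
\[
\omega(F)=c_++v_B-c=c_+-v_A+2-2g_T(D)\ge2\tau(K)-1=2g-1 .
\]
By Theorem~\ref{SurfThm}, $K$ is arborescent.

A prime arborescent knot either is a Montesinos knot, two-bridge knots included, or has an essential Conway sphere \cite{BS,Wu}. A knot with an L-space surgery has no essential Conway sphere \cite{LMZ}, so $K$ is a Montesinos knot. By \cite{BM}, the non-trivial Montesinos knots with L-space surgeries are exactly the $(2,q)$-torus knots and the $(-2,3,q)$-pretzel knots with $q\ge3$ odd, up to mirror image. Their genera are $(q-1)/2$ and $(q+3)/2$. This gives the stated slopes and also the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
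By Theorem~\ref{MainThm}, a hyperbolic knot of Turaev genus at most one with a cyclic or finite surgery is equivalent to a $(-2,3,q)$-pretzel knot. The cyclic and finite surgeries on the hyperbolic knots of this family are the listed ones, by \cite[Theorems 1.1 and 1.2]{Mattman}.
\end{proof}

\begin{remark}
The Turaev genus was used only to find $F$. So if a non-trivial knot with a positive L-space surgery is not listed in Theorem~\ref{MainThm}, then all its spanning surfaces satisfy $\omega<2g-1$. Theorem~\ref{SurfThm} also applies beyond L-space surgeries. A prime positive braid knot is fibered, has $\tau=g$, and has $\tr h_*=1$ \cite{Ito}. Hence every prime positive braid knot of Turaev genus one is arborescent.
\end{remark}

\end{document}
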